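\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\calclayout

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[Units and conic fibrations]{Units, birational complexity, and conic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

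\subjclass[2020]{Primary 14E05, 14E30; Secondary 14D06.}

\begin{abstract}
Consider an $n$-dimensional log Calabi--Yau pair of index one whose birational complexity is $c$.
A theorem of Moraga asserts that one of its crepant models carries a tower of Mori fiber spaces containing at least $n-c$ conic fibrations.
We give a short proof.
The conic fibrations are obtained from the invertible functions on the complement of the boundary, one function at a time, by means of the connectedness theorem.
No boundedness result is used.
The proof also places the conic fibrations at the bottom of the tower, and it gives a statement for pairs of any index.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To a log Calabi--Yau pair $(X,B)$ one attaches the number $c(X,B)=\dim X+\dim \Cl(X)_\qq-|B|$, called its complexity.
Here $|B|$ is obtained by adding up the coefficients of $B$.
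In~\cite{BMSZ18}, Brown, McKernan, Svaldi, and Zong proved a conjecture of Shokurov~\cite{Sho00}: the complexity is non-negative, and $X$ is toric when it is less than one.
In~\cite{MM24}, Mauri and Moraga minimized it over all crepant models and obtained the birational complexity $c_{\rm bir}(X,B)$.
In~\cite{Mor24}, Moraga showed that, for pairs of index one, the difference $\dim X-c_{\rm bir}(X,B)$ is accounted for by conic fibrations.
In this article, we give a short proof of that result.

\subsection{Birational complexity and conic fibrations}
The statement to be proved is~\cite[Theorem 1.2]{Mor24}.

\begin{theorem}[cf.\ Theorem~\ref{thm:precise}]\label{thm:main}
If $(X,B)$ is an $n$-dimensional log Calabi--Yau pair of index one, then some crepant model of $(X,B)$ carries a tower of Mori fiber spaces in which at least $n-c_{\rm bir}(X,B)$ steps are conic fibrations.
\end{theorem}

We also prove the refined form~\cite[Theorem 5.6]{Mor24}, which uses the fine birational complexity and produces strict conic fibrations.
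One of its clauses needs care.
It says that only log canonical places of $(X,B)$ are extracted, but the proof in~\cite{Mor24} begins by replacing $(X,B)$ with a model that computes the invariant.
We prove the clause relative to any such model.
Example~\ref{ex:extraction} shows that it is false relative to the original pair.

\subsection{Units and conic fibrations}
A \emph{unit} of $(X,B)$ is an invertible regular function on $X\setminus\lfloor B\rfloor$.
Let $u(X,B)$ be the rank of the group of units modulo constants.
For pairs of index one, linear algebra gives $u(X,B)\geq \dim X-c(X,B)$.
Theorem~\ref{thm:main} is thus a consequence of the following theorem, in which the index plays no role.

\begin{theorem}\label{thm:units}
Let $(X,B)$ be a log Calabi--Yau pair and set $u:=u(X,B)$.
Then, there exist a crepant model $(X',B')$ of $(X,B)$ and a tower of Mori fiber spaces
\[
X'=X_0\rightarrow \dots\rightarrow X_s=Z_u\rightarrow Z_{u-1}\rightarrow\dots\rightarrow Z_0=W
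\]
with the following properties:
\begin{enumerate}
\item every divisor extracted by $X'\dashrightarrow X$ is a log canonical place of $(X,B)$,
\item each $Z_j\rightarrow Z_{j-1}$ is a strict conic fibration, and
\item the variety $X'$ is of Fano type over $W$, and $W$ is a point if $X$ is of Fano type.
\end{enumerate}
\end{theorem}

In particular, the conic fibrations can always be taken to be the last steps of the tower.
Their position is the subject of the closing question of~\cite{Mor24}.

The proof goes as follows.
We first arrange that $X$ is of Fano type over a variety $W$ from which no non-constant unit is pulled back.
We then take independent units $f_1,\dots,f_u$ and let $Z_j$ be the Stein factorization of $(f_1,\dots,f_j)\colon X\rightarrow W\times(\pp^1)^j$.
The key point is Lemma~\ref{lem:two-fibers}: a contraction from a Fano type variety onto a curve has at most two fibers inside $\lfloor B\rfloor$.
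It implies that $Z_j\rightarrow Z_{j-1}$ is a conic fibration on which $f_j$ has one zero and one pole, and that this step uses up no unit independent of $f_1,\dots,f_j$.
Finally, the minimal model program (MMP) breaks $X\rightarrow Z_u$ into Mori fiber spaces.
The external results that we need are listed in Theorem~\ref{thm:tools}.

\subsection{Relation to earlier work}
The proof in~\cite{Mor24} also starts from linear equivalences among the components of $B$.
It turns them into a cover with group $(\zz/p\zz)^{n-c}$ for a large prime $p$, and recovers the conic fibrations from the action of this group.
That requires the boundedness of Fano varieties~\cite{Bir21}, bounded complements, an effective equivariant canonical bundle formula for generalized pairs, and tori over non-closed fields.
None of these appears here.
In particular, we neither use nor reprove the geometric Jordan property~\cite[Theorem 1.1]{Mor24}.

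Using the units as a map to a torus is the idea behind the quasi-Albanese morphism, which Kawamata showed to be a fibration in logarithmic Kodaira dimension zero~\cite{Kaw81}.
The closest work in this direction is due to Zhu~\cite{Zhu25,Zhu26}.
In~\cite[Lemma 1.5]{Zhu25}, a variant of the complexity is expressed through the torus part of the quasi-Albanese variety; Lemma~\ref{lem:count} is the analogue for linear equivalence.
In~\cite[Theorem 1.4]{Zhu25}, the quasi-Albanese map is extended to a morphism on a crepant model, using Kawamata's theorem, subadditivity, and results on good minimal models of log canonical pairs.
That morphism need not factor into Mori fiber spaces: for the product of $(\pp^1,\{0\}+\{\infty\})$ with a K3 surface, its fibers are K3 surfaces.
Working over $W$ removes this obstacle, and it lets the connectedness theorem replace those results.

Proposition~\ref{prop:base} is a weak form of the Fano models of Koll\'ar and Xu~\cite[Theorem 49]{KX16} (see also~\cite{FS23,MM24}).
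Proposition~\ref{prop:tower} is a variant of known lifting statements, such as~\cite[Lemma 2.12]{MM24} and~\cite[Lemma 4.9]{Yos20}.
We prove both directly.
Moving a boundary along a linear equivalence, as in Lemma~\ref{lem:two-fibers}, is a standard device in the study of the complexity (cf.~\cite{Sho00,BMSZ18,MM24}).

\section{Preliminaries}

The base field $\kk$ is algebraically closed of characteristic zero.
Varieties are normal and projective, apart from the open subsets that we name.
Boundaries have rational coefficients, except in the proof of Proposition~\ref{prop:base}.
A \emph{contraction} is a surjective morphism with connected fibers.
A \emph{birational contraction} is a birational map whose inverse contracts no divisor.
A \emph{Mori fiber space} is a contraction $X\rightarrow Y$ of $\qq$-factorial klt varieties with $\dim Y<\dim X$, with $\rho(X/Y)=1$, and with $-K_X$ ample over $Y$.
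Other terminology follows~\cite{KM98}.

\subsection{Log Calabi--Yau pairs and units}
In this subsection, we fix the class of models with which we work.

\begin{definition}
A pair $(X,B)$ is \emph{log Calabi--Yau} if it is log canonical and $K_X+B\sim_\qq 0$.
It has \emph{index one} if $K_X+B\sim 0$, and then $B$ is reduced.
A \emph{crepant model} of $(X,B)$ is a log Calabi--Yau pair $(X',B')$, birational to $X$, that assigns the same log discrepancy to every divisorial valuation.
We call it \emph{admissible} if every prime divisor of $X'$ that is exceptional over $X$ is a log canonical place of $(X,B)$.
\end{definition}

Dlt modifications are admissible.
By the negativity lemma, so are birational contractions, with the push-forward boundary.
An admissible model of an admissible model is admissible.
Crepant models of a pair of index one have index one.

A unit of $(X,B)$ is the same as a rational function whose divisor is supported on $\lfloor B\rfloor$.
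It remains a unit on every admissible model $(X',B')$.
Indeed, a prime divisor of $X'$ outside $\lfloor B'\rfloor$ is also a prime divisor of $X$ outside $\lfloor B\rfloor$.

\begin{definition}\label{def:strict}
Let $(X,B)$ be a log Calabi--Yau pair and $\pi\colon X\rightarrow Y$ be a contraction.
Let $B_Y$ be the boundary part of the canonical bundle formula.
Its coefficient at a prime divisor $S$ is one minus the log canonical threshold of $\pi^*S$ over the generic point of $S$.
A Mori fiber space $Y\rightarrow Z$ is a \emph{conic fibration} if its general fiber is $\pp^1$.
It is \emph{strict} if, moreover, $\lfloor B_Y\rfloor$ has two disjoint components that dominate $Z$.
\end{definition}

We will use only one property of $B_Y$: if $\pi^{-1}(S)\subseteq\lfloor B\rfloor$, then the threshold is zero and $S\subseteq\lfloor B_Y\rfloor$.
This holds whether the formula is applied to $\pi$ at once or step by step along a tower of Mori fiber spaces.

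\subsection{Complexity measures}
In this subsection, we compute the fine complexity in terms of units.

\begin{definition}
Let $(X,B)$ be a log Calabi--Yau pair.
A \emph{decomposition} $\Sigma$ is a finite sum $\sum b_iB_i\leq B$, with real numbers $b_i>0$ and nonzero effective integral divisors $B_i$.
Write $|\Sigma|:=\sum b_i$, and let $\rho(\Sigma)$ be the dimension of the span of the $B_i$ in $\Cl(X)_\qq$.
The \emph{fine complexity} $\bar c(X,B)$ is the infimum of $\dim X+\rho(\Sigma)-|\Sigma|$ over all decompositions.
The infima of $c$ and $\bar c$ over all crepant models are the \emph{birational complexity} $c_{\rm bir}(X,B)$ and the \emph{fine birational complexity} $\bar c_{\rm bir}(X,B)$.
\end{definition}

\begin{lemma}\label{lem:count}
If $(X,B)$ is log Calabi--Yau of index one, then $\dim X-u(X,B)=\bar c(X,B)\leq c(X,B)$.
\end{lemma}

\begin{proof}
The units modulo constants form the kernel of the map $\bigoplus_{P}\zz P\rightarrow\Cl(X)$, where $P$ runs over the components of $B$.
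So the decomposition of $B$ into its components satisfies
$|\Sigma|-\rho(\Sigma)=u(X,B)\geq |B|-\dim\Cl(X)_\qq$.
It remains to see that $|\Sigma|-\rho(\Sigma)\leq u(X,B)$ for every $\Sigma=\sum b_iB_i$.

Let $V$ be the span of the $B_i$ in the space of $\qq$-divisors, and set $d:=\dim V$.
Choose components $P_1,\dots,P_d$ of $B$ such that an element of $V$ is determined by its coefficients along them.
Each $B_i$ contains some $P_k$, so $|\Sigma|\leq\sum_k{\rm coeff}_{P_k}(B)=d$.
The kernel of $V\rightarrow\Cl(X)_\qq$ has dimension $d-\rho(\Sigma)$, and this is at most $u(X,B)$.
\end{proof}

\subsection{Fano type morphisms}
In this subsection, we list the results that we quote and draw their usual consequences.

\begin{theorem}\label{thm:tools}
The following statements hold.
\begin{enumerate}
\item {\rm \cite[Corollary 1.36, Theorem 4.16]{Kol13}}
Every log canonical pair has a $\qq$-factorial dlt modification, which extracts only log canonical places.
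A dlt pair $(X,B)$ has simple normal crossings at the generic points of the intersection of two components of $\lfloor B\rfloor$.
\item {\rm \cite[Corollaries 1.3.3, 1.4.2, 3.9.2]{BCHM10}}
Let $X\rightarrow Z$ be a contraction and $(X,\Theta)$ be a $\qq$-factorial klt pair, where $\Theta$ is an $\rr$-divisor that is big over $Z$.
Then, some $(K_X+\Theta)$-MMP over $Z$ terminates.
If $K_X+\Theta$ is pseudo-effective over $Z$, then it becomes semiample over $Z$.
Otherwise, the MMP ends with a Mori fiber space.
\item {\rm \cite[Theorem 0.2]{Amb05}}
Let $\pi\colon X\rightarrow Y$ be a contraction and $(X,\Delta)$ be a klt pair with $K_X+\Delta\sim_\qq\pi^*L$.
Then, there is a klt pair $(Y,\Delta_Y)$ with $K_Y+\Delta_Y\sim_\qq L$.
\item {\rm \cite[Theorem 17.4]{Kol92}}
If $\Theta\geq 0$ and $-(K_X+\Theta)$ is ample, then the non-klt locus of $(X,\Theta)$ is connected.
\end{enumerate}
\end{theorem}

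A contraction $X\rightarrow Z$ is \emph{of Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample over $Z$.
It is equivalent to ask that $-(K_X+\Delta)$ be nef and big over $Z$.
It is also equivalent to ask for a klt pair $(X,\Theta)$, possibly with real coefficients, with $\Theta$ big over $Z$ and $K_X+\Theta\sim_{\rr,Z}0$ (see~\cite[\S 2]{PS09}).

\begin{lemma}\label{lem:FT}
Let $X\rightarrow Z$ be a contraction of Fano type.
\begin{enumerate}
\item If $X\dashrightarrow X'$ is a birational contraction over $Z$, then $X'\rightarrow Z$ is of Fano type.
\item If $X\rightarrow Y$ is a contraction over $Z$, then $X\rightarrow Y$ and $Y\rightarrow Z$ are of Fano type.
\item If a birational morphism $X'\rightarrow X$ extracts only log canonical places of a log Calabi--Yau pair $(X,B)$, then $X'\rightarrow Z$ is of Fano type.
\item If $X$ is $\qq$-factorial, then Theorem~\ref{thm:tools}.(2) holds with any $\qq$-divisor $D$ in place of $K_X+\Theta$.
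\item If $X$ and $Z$ are $\qq$-factorial, $\dim Z<\dim X$, and $\rho(X/Z)=1$, then $X\rightarrow Z$ is a Mori fiber space.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ and $\Theta$ be as above.
For (1), push forward $\Theta$.
In (2), the boundary $\Delta$ works for $\pi\colon X\rightarrow Y$.
For a small ample $\qq$-divisor $H$ on $Y$, the divisor $-(K_X+\Delta)-\pi^*H$ is ample over $Z$.
Hence, there is a klt pair $(X,\Delta')$ with $K_X+\Delta'\sim_{\qq,Z}-\pi^*H$, and Theorem~\ref{thm:tools}.(3) applies.
For (3), take the log pull-back of $(1-\epsilon)B+\epsilon\Delta$, which is effective for small $\epsilon>0$.
For (4), note that $\epsilon D-(K_X+\Delta)$ is ample over $Z$ for small $\epsilon>0$, so $\epsilon D\sim_{\qq,Z}K_X+\Delta''$ with $\Delta''$ klt and big over $Z$.
In (5), the varieties are klt by (2).
The divisor $-K_X$ is positive on a general curve in a general fiber, so it is ample over $Z$.
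\end{proof}

\section{Towers of Mori fiber spaces}

In this section, we prove the two statements that come from the MMP.
The first one splits a Fano type contraction into Mori fiber spaces.

\begin{proposition}\label{prop:tower}
Let $X\rightarrow Z$ be a contraction of Fano type with $X$ $\qq$-factorial.
Then, there exist a birational contraction $X\dashrightarrow X_0$ over $Z$, with $X_0$ $\qq$-factorial, and a possibly empty tower of Mori fiber spaces $X_0\rightarrow\dots\rightarrow X_s$ over $Z$ such that $X_s\rightarrow Z$ is birational.
If $Z$ is $\qq$-factorial, then we may take $X_s=Z$.
\end{proposition}

\begin{proof}
We use induction on $\dim X-\dim Z$.
If this number is zero, take $s=0$ and $X_0=X$, or $X_0=Z$ when $Z$ is $\qq$-factorial.
Otherwise, $K_X$ is not pseudo-effective over $Z$.
After a $K_X$-MMP over $Z$, we have a Mori fiber space $\pi\colon X\rightarrow Y$ over $Z$.
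By Lemma~\ref{lem:FT} and induction, there is a birational contraction $\phi\colon Y\dashrightarrow Y'$ over $Z$ such that $Y'$ carries a tower as required.
It is enough to find a birational contraction $X\dashrightarrow X'$ over $Z$ with a Mori fiber space $X'\rightarrow Y'$.

Let $E_1,\dots,E_e$ be the prime divisors contracted by $\phi$, and let $A$ be ample on $Y'$.
Set $L:=\phi^*A+\sum E_i$, where $\phi^*$ is computed on a common resolution.
Let $m$ be sufficiently divisible and $g$ be a rational function.
Over any open subset of $Z$, pushing forward and pulling back gives
\[
\ddiv(g)+mL\geq 0
\ \Longrightarrow\
\ddiv(g)+mA\geq 0
\ \Longrightarrow\
\ddiv(g)+mL\geq m\textstyle\sum E_i .
\]
Since $\pi$ is a contraction, $mL$ and $m\pi^*L$ have the same sections.
Thus, the ample model of $\pi^*L$ over $Z$ is $Y'$, and every component of $\pi^*\sum E_i$ lies in the stable base locus of $\pi^*L$ over $Z$.

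Run a $\pi^*L$-MMP $X\dashrightarrow X'$ over $Z$.
It preserves sections and makes the divisor semiample over $Z$.
So we get a contraction $X'\rightarrow Y'$, and all the components of $\pi^*\sum E_i$ are contracted.
There are at least $e$ of them, whence
\[
\rho(X')\leq\rho(X)-e=\rho(Y)+1-e=\rho(Y')+1 .
\]
By Lemma~\ref{lem:FT}.(1), (2), and (5), the morphism $X'\rightarrow Y'$ is a Mori fiber space.
\end{proof}

The second statement provides the bottom of the tower.

\begin{proposition}\label{prop:base}
Let $(X,B)$ be a log Calabi--Yau pair with $X$ $\qq$-factorial and klt.
Then, there exist a birational contraction $X\dashrightarrow X'$ and a Fano type contraction $X'\rightarrow W$, with $X'$ and $W$ $\qq$-factorial, such that every component of the push-forward of $B$ dominates $W$.
If $X$ is of Fano type, then $W$ is a point.
\end{proposition}

\begin{proof}
Consider all birational contractions $X\dashrightarrow X'$ with $X'$ $\qq$-factorial, together with a Fano type contraction $\pi\colon X'\rightarrow W$.
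The identity of $X$ is an example.
Choose one with $\dim W$ minimal; this gives the last assertion.
By Proposition~\ref{prop:tower}, we may assume that $W$ is $\qq$-factorial.
We rename $X'$ as $X$.
Suppose that there is a divisor $0\neq D\leq B$, effective and not dominating $W$.
We will contradict the minimality of $\dim W$.

Let $A$ be a sufficiently ample divisor on $W$.
As $\pi$ is of Fano type, there is a klt pair $(X,\Gamma)$ with $\Gamma$ big and $K_X+\Gamma\sim_\qq\pi^*A$.
Let $\tau$ be the least non-negative real number for which $\tau\pi^*A-D$ is pseudo-effective.
It exists because $D$ is vertical, and it is positive because $D\neq 0$.
Set
\[
\Theta:=\frac{(B-D)+\tau\Gamma}{1+\tau},
\qquad\text{so that}\qquad
(1+\tau)(K_X+\Theta)\sim_\rr\tau\pi^*A-D .
\]
The pair $(X,\Theta)$ is klt, being a convex combination of a log canonical pair and a klt pair, and $\Theta$ is big.
By Theorem~\ref{thm:tools}.(2), an MMP $X\dashrightarrow X''$ makes $K_X+\Theta$ semiample.
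The associated contraction $X''\rightarrow W''$ is of Fano type.
By minimality, $\dim W''\geq\dim W$.

Let $p\colon V\rightarrow X$ be a common resolution of $X$ and $X''$, with induced maps $g\colon V\rightarrow W$ and $h\colon V\rightarrow W''$.
There are an ample $\rr$-divisor $H$ on $W''$ and an effective $\rr$-divisor $N$ with
\begin{equation}\label{eq:threshold}
\tau g^*A-p^*D\sim_\rr h^*H+N .
\end{equation}
On a general fiber of $g$, the left side is trivial, so $h$ maps this fiber to a point.
Therefore, the image $\overline W$ of $V$ in $W\times W''$ has the same dimension as $W$.
As $\dim W''\geq\dim W$, the surjection $\overline W\rightarrow W''$ is generically finite, and $H$ pulls back to a big divisor on $\overline W$.
Hence, $h^*H-\eta g^*A$ is pseudo-effective for some $0<\eta<\tau$.
Pushing~\eqref{eq:threshold} forward to $X$, we find that $(\tau-\eta)\pi^*A-D$ is pseudo-effective.
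This contradicts the choice of $\tau$.
\end{proof}

\section{Units and conic fibrations}

In this section, we attach a strict conic fibration to a single unit.
First, we turn the unit into a morphism.

\begin{lemma}\label{lem:graph}
Let $f$ be a unit of a log Calabi--Yau pair $(X,B)$.
Then, there is a birational morphism $X'\rightarrow X$, extracting only log canonical places, such that $X'$ is $\qq$-factorial and $f\colon X'\rightarrow\pp^1$ is a morphism.
\end{lemma}

\begin{proof}
We may assume that $(X,B)$ is dlt.
Let $Y$ be the normalization of the graph of $f$ in $X\times\pp^1$.
Let $E\subset Y$ be a prime divisor that is exceptional over $X$, with center $C$.
Since $E\rightarrow C\times\pp^1$ is finite, $C$ has codimension two.
Neither $f$ nor $1/f$ is regular at the generic point of $C$, for otherwise $Y\rightarrow X$ would be an isomorphism there.
By normality, $C$ lies in both a zero and a pole of $f$, hence in two components of $\lfloor B\rfloor$.

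By Theorem~\ref{thm:tools}.(1), at the generic point of $C$ there are local coordinates with $B=\{xy=0\}$.
Up to an invertible factor, $f=x^a/y^b$ with $a,b>0$.
There, $Y$ is the normalized blow-up of the ideal $(x^a,y^b)$.
This is a weighted blow-up in $x$ and $y$, so $E$ is a log canonical place.
We let $X'$ be a $\qq$-factorial dlt modification of the log pull-back of $(X,B)$ to $Y$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:two-fibers}
Let $(F,B)$ be a log Calabi--Yau pair with $F$ of Fano type, and let $F\rightarrow C$ be a contraction onto a curve.
Then $C\simeq\pp^1$, and at most two fibers are supported on $\lfloor B\rfloor$.
\end{lemma}

\begin{proof}
The curve $C$ is of Fano type by Lemma~\ref{lem:FT}.(2), so it is $\pp^1$.
Suppose that three distinct scheme-theoretic fibers $F_1,F_2,F_3$ are supported on $\lfloor B\rfloor$.
Choose a klt pair $(F,\Delta)$ with $-(K_F+\Delta)$ ample.
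For a small rational $\epsilon>0$, the divisor
\[
\Theta:=(1-\epsilon)B+\epsilon(\Delta+F_1+F_2-2F_3)
\]
is effective, and $-(K_F+\Theta)\sim_\qq-\epsilon(K_F+\Delta)$ is ample.
Every component of $F_1+F_2$ has coefficient at least one in $\Theta$.
Away from $F_1\cup F_2$, we have $\Theta\leq(1-\epsilon)B+\epsilon\Delta$, so the pair $(F,\Theta)$ is klt there.
Its non-klt locus is therefore the disconnected set $F_1\cup F_2$, against Theorem~\ref{thm:tools}.(4).
\end{proof}

\begin{proposition}\label{prop:conic}
Let $(X,B)$ be a log Calabi--Yau pair and $X\rightarrow Z$ be a Fano type contraction with $Z$ $\qq$-factorial.
Let $f\notin\kk(Z)$ be a unit that defines a morphism $X\rightarrow\pp^1$.
Let
\[
X\longrightarrow Y\stackrel{q}{\longrightarrow}Z\times\pp^1
\]
be the Stein factorization of the induced morphism.
Then, the following statements hold:
\begin{enumerate}
\item the sets $S_0:=q^{-1}(Z\times\{0\})$ and $S_\infty:=q^{-1}(Z\times\{\infty\})$ are disjoint prime divisors dominating $Z$,
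\item if $g\in\kk(Y)$ is a unit of $(X,B)$, then $g^mf^{-a}\in\kk(Z)$ for some integers $m>0$ and $a$, and
\item the variety $Y$ is $\qq$-factorial and $Y\rightarrow Z$ is a conic fibration.
\end{enumerate}
\end{proposition}

\begin{proof}
The field $\kk(Z)$ is algebraically closed in $\kk(X)$, so $f$ is transcendental over it.
Thus, $q$ is finite and surjective, and $Y\rightarrow Z$ is a contraction of relative dimension one.

Let $g\in\kk(Y)$ be a unit of $(X,B)$, and let $z\in Z$ be a general point.
The fiber $(X_z,B_z)$ is log Calabi--Yau, $X_z$ is of Fano type, and $X_z\rightarrow Y_z$ is a contraction onto a curve.
Its fiber over a zero or a pole of $f$ or $g$ is supported on $\lfloor B_z\rfloor$.
By Lemma~\ref{lem:two-fibers}, we have $Y_z\simeq\pp^1$ and there are at most two such points.
As $f$ is non-constant on $Y_z$, it has exactly one zero and one pole there, and $g$ has no zeros or poles elsewhere.

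Since $q$ is finite, every component of the divisors $S_0$ and $S_\infty$ dominates $Z$.
Each of these two divisors meets $Y_z$ in one point, so it is prime and birational to $Z$.
They are disjoint by definition, which proves (1).
The generic fiber of $Y\rightarrow Z$ is thus a curve of genus zero with two rational points.
So $\kk(Y)=\kk(Z)(t)$, where $t$ has divisor $S_0-S_\infty$ on the generic fiber.
We can write
\[
f=h\,t^m\qquad\text{and}\qquad g=h'\,t^a,
\]
with $h,h'\in\kk(Z)$ and $m>0$.
This proves (2).

Let $\lambda\in\Gm$ act on $\kk(Z)(t)$ by $t\mapsto\lambda t$.
This extends the action $f\mapsto\lambda^mf$ on $Z\times\pp^1$.
Since $Y$ is the normalization of $Z\times\pp^1$ in $\kk(Z)(t)$, the group $\Gm$ acts on $Y$, and $q$ is the quotient by the subgroup $\mu_m$ of $m$-th roots of unity.
The translates of a Weil divisor $D$ on $Y$ are parametrized by the rational curve $\Gm$, so they are linearly equivalent.
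Hence
\[
mD\sim\sum_{\zeta\in\mu_m}\zeta^*D=q^*q_*D .
\]
The group $\Cl(Z\times\pp^1)$ is generated by $\Cl(Z)$ and the Cartier divisor $Z\times\{0\}$, and $Z$ is $\qq$-factorial.
So $D$ is $\qq$-Cartier, and over $Z$ it is $\qq$-linearly equivalent to a multiple of $S_0$.
Thus, $Y$ is $\qq$-factorial and $\rho(Y/Z)=1$.
Now (3) follows from Lemma~\ref{lem:FT}.(2) and (5).
\end{proof}

\section{Proof of the theorems}

In this section, we put the previous statements together.

\begin{proof}[Proof of Theorem~\ref{thm:units}]
Fix units $f_1,\dots,f_u$ that form a basis of the group of units modulo constants.
By a \emph{monomial}, we mean a product of integer powers of the $f_j$.
We will only replace $(X,B)$ with admissible models.
So the monomials remain units, and property (1) will hold.

\medskip
\noindent\textit{Step 1:} In this step, we construct $W$ and make the $f_j$ into morphisms.

\smallskip
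Take a $\qq$-factorial dlt modification, which is of Fano type if $X$ is, and apply Proposition~\ref{prop:base}.
We obtain a Fano type contraction $X\rightarrow W$, with $W$ $\qq$-factorial, such that every component of $B$ dominates $W$.
A non-constant function in $\kk(W)$ has a zero on $X$ that does not dominate $W$, so it is not a unit.
Hence, the only monomial in $\kk(W)$ is $1$.
Applying Lemma~\ref{lem:graph} to each $f_j$ in turn, we may assume that $X$ is $\qq$-factorial and that every $f_j\colon X\rightarrow\pp^1$ is a morphism.
By Lemma~\ref{lem:FT}.(3), the variety $X$ is still of Fano type over $W$.

\medskip
\noindent\textit{Step 2:} In this step, we construct the conic fibrations.

\smallskip
Starting from $Z_0:=W$, we define Fano type contractions $X\rightarrow Z_j$ onto $\qq$-factorial varieties such that
\begin{equation}\tag{$*_j$}
\text{every monomial in $\kk(Z_j)$ involves only $f_1,\dots,f_j$.}
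\end{equation}
Step 1 gives $(*_0)$.
Assume that $Z_{j-1}$ is constructed and $j\leq u$.
By $(*_{j-1})$, we have $f_j\notin\kk(Z_{j-1})$.
Proposition~\ref{prop:conic}, applied to $f_j$, yields a factorization $X\rightarrow Z_j\rightarrow Z_{j-1}$ whose second map is a conic fibration.
If $g\in\kk(Z_j)$ is a monomial, then $g^mf_j^{-a}\in\kk(Z_{j-1})$ for some $m>0$ and $a$.
So $(*_j)$ follows from $(*_{j-1})$.

\medskip
\noindent\textit{Step 3:} In this step, we complete the tower.

\smallskip
Proposition~\ref{prop:tower} gives a birational contraction $X\dashrightarrow X'$ over $Z_u$ and a tower of Mori fiber spaces from $X'$ to $Z_u$.
We continue it with $Z_u\rightarrow\dots\rightarrow Z_0$.
Property (3) holds by Step 1 and Lemma~\ref{lem:FT}.(1).
On $Z_j$, the zero and the pole of $f_j$ are disjoint prime divisors dominating $Z_{j-1}$, by Proposition~\ref{prop:conic}.(1).
Their preimages in $X'$ lie in $\lfloor B'\rfloor$ because $f_j$ is a unit of $(X',B')$.
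So both are components of $\lfloor B_{Z_j}\rfloor$, as noted after Definition~\ref{def:strict}.
This proves property (2).
\end{proof}

Since $\bar c_{\rm bir}\leq c_{\rm bir}$, the next theorem contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:precise}
Let $(X,B)$ be an $n$-dimensional log Calabi--Yau pair of index one, and set $c:=\bar c_{\rm bir}(X,B)$.
Then, some crepant model $(\widetilde X,\widetilde B)$ has $\bar c(\widetilde X,\widetilde B)=c$.
For every such model, there is a crepant model $(X',B')$ of $(X,B)$ with the following properties:
\begin{enumerate}
\item every divisor extracted by $X'\dashrightarrow\widetilde X$ is a log canonical place, and
\item the variety $X'$ carries a tower of Mori fiber spaces whose last $n-c$ steps are strict conic fibrations.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:count}, every crepant model $(\widetilde X,\widetilde B)$ has fine complexity $n-u(\widetilde X,\widetilde B)$.
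By Theorem~\ref{thm:units}, this integer is non-negative, so the infimum $c$ is attained.
If $(\widetilde X,\widetilde B)$ attains it, then $u(\widetilde X,\widetilde B)=n-c$, and we apply Theorem~\ref{thm:units} to this pair.
\end{proof}

\section{Examples and questions}

In this section, we give two examples that delimit the statements above, and we ask a question.
The first example shows that $\widetilde X$ cannot be replaced with $X$ in Theorem~\ref{thm:precise}.(1).
This kind of obstruction is familiar from the study of cluster type pairs~\cite{EFM24,MY24}.

\begin{example}\label{ex:extraction}
Let $\kk=\cc$.
Let $X$ be the quotient of $\pp^1\times\pp^1$ by $(x,y)\mapsto(x^{-1},y^{-1})$, and let $B$ be the image of the toric boundary.
The involution has four fixed points, all in the torus $T$, and it preserves $\omega:=d\log x\wedge d\log y$.
So $(X,B)$ is log Calabi--Yau of index one.
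Set
\[
s:=\frac{x-1}{x+1},\qquad r:=\frac{y-1}{y+1},\qquad v:=\frac{s+r}{s-r},\qquad w:=\frac{1-r^2}{1-s^2}.
\]
The involution changes the signs of $s$ and $r$, so $\cc(X)=\cc(s^2,r/s)=\cc(v,w)$.
Moreover,
\[
\omega=\frac{4\,ds\wedge dr}{(1-s^2)(1-r^2)}=d\log w\wedge d\log v .
\]
Thus, $\pp^1\times\pp^1$ with its toric boundary is a crepant model, and $\bar c_{\rm bir}(X,B)=c_{\rm bir}(X,B)=0$.
In this case, the tower of Theorem~\ref{thm:precise} consists of two strict conic fibrations.

We claim that no admissible model $(X',B')$ of $(X,B)$ has a strict conic fibration $X'\rightarrow C$.
Suppose otherwise.
As $B'$ has degree two on a general fiber, its two horizontal components are sections.
So $X'\setminus B'$ is isomorphic to $C^\circ\times\Gm$ over a dense open subset $C^\circ\subset C$.
Let $U$ be the smooth locus of $X\setminus B$.
By admissibility, $X'\setminus B'$ is an open subset of $U$ after removing finitely many points.
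Shrinking $C^\circ$, we get an open embedding $C^\circ\times\Gm\subset U$, hence a surjection $\pi_1(C^\circ)\times\zz\rightarrow\pi_1(U)$.
The group $\pi_1(U)$ is an extension of $\zz/2\zz$ by $\pi_1(T)=\zz^2$, with action $-1$, so its center is trivial.
Therefore, the factor $\zz$ has trivial image.
A fiber then lifts to a non-constant morphism $\Gm\rightarrow T$ that is trivial on fundamental groups.
This is impossible, since every such morphism has the form $z\mapsto(\alpha z^a,\beta z^b)$.
\end{example}

\begin{example}\label{ex:torsion}
In this example, we show that $W$ need not be a point, and that the finite morphism $q$ in Proposition~\ref{prop:conic} need not be an isomorphism.
Let $L$ be a line bundle of order $m\geq 2$ on an elliptic curve $W$.
Let $X:=\pp(\mathcal O_W\oplus L)$, and let $B:=S_0+S_\infty$ be the sum of the two natural sections.
The units modulo constants are generated by a function $f$ with divisor $m(S_0-S_\infty)$.
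The tower is $X\rightarrow W$, and the morphism $X\rightarrow W\times\pp^1$ given by $f$ has degree $m$.
\end{example}

The model $\widetilde X$ in Theorem~\ref{thm:precise} is not known to inherit the Fano type property from $X$.
This leads to the following question.

\begin{question}
If $X$ is of Fano type, can the tower in Theorem~\ref{thm:precise}.(2) be chosen to end at a point?
\end{question}

By Theorem~\ref{thm:units}.(3), the answer is positive whenever a Fano type model computes $\bar c_{\rm bir}(X,B)$.

\end{document}
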